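\documentclass[twocolumn,pre,floatfix]{revtex4}
\usepackage{amsfonts,amssymb,amsmath,bm}

\newcommand{\hr}{{\cal H}}
\newcommand{\ev}{{\cal E}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\pr}{\mathrm{Prob}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\mus}{\mu_{\mathrm{s}}}
\newcommand{\amic}{a_{\mathrm{mc}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{The exact condition for dynamical typicality\\ of pure states with preset expectation values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pure states with the same initial expectation value of an observable $A$ often behave almost identically at later times. We determine when this happens for the uniform ensemble of all such states, for any spectrum of $A$ and any preset value. Previous criteria require the largest eigenvalue of an associated density operator to be small. We prove that the necessary and sufficient condition is a small \emph{second} largest eigenvalue, so that typicality survives condensation into one eigenstate. We obtain the variance of every observable up to universal factors, a Levy lemma with the optimal scale, and an explicit spectral criterion for typicality at all preset values. This also settles a conjecture and a question of M\"uller, Gross, and Eisert. The bounds for observables extend to several commuting constraints, and the upper bounds extend to non-commuting ones under a rank condition.
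\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

A single expectation value, known at one instant, often fixes the future of nearly all pure states compatible with it. Bartsch and Gemmer called this dynamical typicality \cite{bar09}. Its most direct formulation concerns the uniform ensemble of all unit vectors with $\langle\phi|A|\phi\rangle=a$ in an $N$-dimensional Hilbert space. The occupations of the eigenstates of $A$ in this ensemble are approximated by the eigenvalues $p_1\geq p_2\geq\dots\geq p_N$ of
\begin{equation}
\rho=\frac1N\,\frac{1}{1+y\,(a-A)}\ ,
\label{rho1}
\end{equation}
where $y$ is determined by $a$ \cite{woo90,fin09}. M\"uller, Gross, and Eisert proved concentration of measure for this ensemble under conditions on the spectrum \cite{mul11}. They noted that their bound is trivial for many common many-body observables, and left that case open. Reimann \cite{rei18} proved dynamical typicality for $p_1\ll1$ in an auxiliary ensemble, in which the constraint holds only approximately. He transferred this to the exact constraint for $p_1\ll N^{-2/3}$. He also argued that $p_1\ll 1$ is necessary, apart from trivial cases with $p_1\simeq1$, and that the two ensembles have equivalent typicality properties. Later results for such auxiliary ensembles \cite{rei20} and for GAP measures \cite{teu23} are likewise governed by the largest eigenvalue or the purity of $\rho$.

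For extensive observables, however, $p_1$ is usually of order one, because the state condenses into an extremal eigenvector of $A$ \cite{fin09,rei19}. This transition was recently analyzed in detail by White, Winer, and Bernstein \cite{whi26}. The above typicality theorems do not cover the condensed phase.

Here we solve the exactly constrained problem for arbitrary $N$, $A$, and $a$. The largest variance of an observable of unit range turns out to be, up to universal factors, $\sum_np_np_{n+1}$ rather than the purity $\sum_np_n^2$. Hence typicality holds if and only if $p_2\ll1$. We allow for several constraints from the outset. Such ensembles have been considered, with a view to their volume, in Ref.~\cite{val26}.

\section{General framework}
\label{s2}

Let $\hr$ have dimension $N\geq 2$ and let $H$ be any Hamiltonian on $\hr$. For an observable $O$, write $O_t:=e^{iHt/\hbar}Oe^{-iHt/\hbar}$, and let $\Delta_O$ be the difference between its extreme eigenvalues. Dynamical typicality means that, for every $O$ and $t$, most initial states yield the same $\langle\phi|O_t|\phi\rangle$ up to errors much smaller than $\Delta_O$. The map $O\mapsto O_t$ is a bijection which preserves $\Delta_O$. It therefore suffices to study $\langle\phi|O|\phi\rangle$ for arbitrary $O$.

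We preset the expectation values $\bm a\in\RR^k$ of observables $\bm A=(A_1,\dots,A_k)$, where $1,A_1,\dots,A_k$ are linearly independent. We assume that some positive definite density operator has these expectation values. For $k=1$ this just says that $a$ lies strictly between the extreme eigenvalues of $A$. With $\bm B:=\bm A-\bm a$, the admitted states form the set
\begin{equation}
M_{\bm a}:=\{\phi\in\hr:\ \|\phi\|=1,\ \langle\phi|\bm B|\phi\rangle=0\}\ .
\end{equation}

Two probability measures on $M_{\bm a}$ are called uniform in the literature. The first is the conditioned Haar measure \cite{fin09,whi26},
\begin{equation}
\mu(d\phi)\propto\delta(\langle\phi|\bm B|\phi\rangle)\,d\phi\ ,
\label{mu}
\end{equation}
where the delta function stands for the limit of normalized indicators of shrinking cubes in $\RR^k$. The second is the normalized surface (Hausdorff) measure $\mus$ \cite{mul11,rei18}. We treat both.

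Unless stated otherwise, the $A_j$ commute, so that $k<N$. Let $\phi_n$ be the components of $\phi$ in a common eigenbasis. Under $\mu$, the numbers $|\phi_n|^2$ are uniformly distributed on a convex polytope of dimension $N-k-1$. Under both measures, the phases of the $\phi_n$ are uniform and independent of each other and of the moduli. Appendix~\ref{appB} shows that every event $\ev$ satisfies
\begin{equation}
\mu(\ev)^{1+k/2}\lesssim\mus(\ev)\leq2^{k/2}\mu(\ev)^{1/2}\ .
\label{comp}
\end{equation}
The symbols $\lesssim$, $\gtrsim$, and $\asymp$ denote inequalities and equality up to positive factors that depend \emph{only on $k$}. For one constraint these factors are absolute constants.

\section{Main idea and results}
\label{s3}

\subsection{Definitions and statements}
\label{s31}

Let $\rho$ maximize the strictly concave function $\ln\det\rho$ among all density operators with $\tr\{\rho\bm B\}=0$. The maximizer is positive definite. It is characterized by $\rho^{-1}$ being a linear combination of $1$ and the $B_j$. Multiplying that relation by $\rho$ and taking the trace gives
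\begin{equation}
\rho^{-1}=N(1-\bm y\cdot\bm B)
\label{rho}
\end{equation}
for some $\bm y\in\RR^k$, which is (\ref{rho1}) if $k=1$. Let $p_1\geq\dots\geq p_N$ be the eigenvalues of $\rho$, with eigenvectors $|n\rangle$ that also diagonalize $\bm A$. We define
\begin{align}
\Sigma(O)^2&:=\min_{\alpha,\bm\beta}\,
\tr\{[\rho\,(O-\alpha-\bm\beta\cdot\bm B)]^2\}\ ,
\label{Sigma}\\
W&:=\sum_{n=1}^{N-1}p_np_{n+1}\ ,
\label{W}
\end{align}
where $\alpha\in\RR$ and $\bm\beta\in\RR^k$. Subtracting the constrained quantities as in (\ref{Sigma}) is familiar from the asymptotic theory of ensemble corrections \cite{leb67}. No limit is taken here.

\begin{theorem}
\label{t1}
Let $\phi$ be distributed according to $\mu$ or $\mus$, let $u\geq0$, and put $\ell:=\sqrt{2u}+4\sqrt k$. For every observable $O$, each of the bounds
\begin{align}
|\langle\phi|O|\phi\rangle-\tr\{\rho O\}|&\leq(2\ell+\ell^2)\,\Sigma(O)\ ,
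\label{up1}\\
|\langle\phi|O|\phi\rangle-\tr\{\rho O\}|&\leq(3\ell+1)\,\Delta_O\sqrt{p_2}
\label{up2}
\end{align}
holds with probability at least $1-2e^{-u}$.
\end{theorem}

\begin{theorem}
\label{t2}
For both measures and every observable $O$,
\begin{equation}
\var\,\langle\phi|O|\phi\rangle\asymp\Sigma(O)^2\ .
\label{var1}
\end{equation}
Moreover, there is a $c_0>0$, depending only on $k$, such that for all $m\in\RR$
\begin{equation}
\pr\big(|\langle\phi|O|\phi\rangle-m|\geq c_0\Sigma(O)\big)\geq c_0\ .
\label{anti}
\end{equation}
Finally,
\begin{equation}
\max_{\Delta_O\leq1}\var\,\langle\phi|O|\phi\rangle\asymp W\ ,\qquad p_2^2\leq W\leq p_2\ .
\label{var2}
\end{equation}
\end{theorem}

For fixed $k$, dynamical typicality therefore holds \emph{if and only if}
\begin{equation}
p_2\ll1\ .
\label{crit}
\end{equation}
For a particular observable and time, it holds if and only if $\Sigma(O_t)\ll\Delta_O$.

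\subsection{Coupling to a Gaussian vector}
\label{s32}

The operators $C_j:=\rho^{1/2}B_j\rho^{1/2}$ are traceless. Put $\bm Q(w):=\langle w|\bm C|w\rangle$. Let $z\in\hr$ be a standard Gaussian vector, with density $\pi^{-N}e^{-\|z\|^2}$, and define
\begin{equation}
h(x):=\EE\,\delta(\bm Q(x+z))\ ,\qquad x\in\hr\ .
\label{h}
\end{equation}
Conditioning $z$ on $\bm Q=0$ gives the probability measure
\begin{equation}
\nu(dw):=\frac{e^{-\|w\|^2}}{\pi^Nh(0)}\,\delta(\bm Q(w))\,dw\ .
\label{nu}
\end{equation}

This measure represents $\mu$ exactly. If $w$ has law $\nu$, then by (\ref{rho}) the law of $\varphi:=\rho^{1/2}w$ is proportional to $e^{-N\|\varphi\|^2}\delta(\langle\varphi|\bm B|\varphi\rangle)\,d\varphi$. In polar coordinates $\varphi=r\phi$ this becomes $r^{2N-2k-1}e^{-Nr^2}dr\,\mu(d\phi)$. Consequently,
\begin{equation}
w=\sqrt{R/N}\;v\ ,\quad v:=\rho^{-1/2}\phi\ ,\quad\|v\|^2=N\ ,
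\label{rep}
\end{equation}
where $\phi$ has law $\mu$ and $R=Nr^2$ is an independent gamma variable with mean and variance $N-k$. Related representations appear in the approximate sampling method of Ref.~\cite{mul11}, and in work on polytopes \cite{bar10} and quadratic equations \cite{bar21}.

The central point is that the conditioning moves $z$ only by a distance independent of $N$, although $\nu$ is singular with respect to the Gaussian measure.

\begin{lemma}
\label{l1}
Suppose that $0<h(0)<\infty$ and $h(x)\leq Kh(0)$ for all $x$. Let $\ev$ be an event with $\mu(\ev)\geq e^{-u}$. Then a state $\phi$ with law $\mu(\,\cdot\,|\ev)$ and a standard Gaussian vector $z$ can be realized jointly so that
\begin{equation}
\big(\EE\|v-z\|^2\big)^{1/2}\leq\lambda:=\sqrt{u+k+\ln K}+2\sqrt k\ .
\label{coup}
\end{equation}
\end{lemma}

The proof is given in Appendix~\ref{appA}. Neither (\ref{rep}) nor Lemma~\ref{l1} uses commutativity, as long as $\mu$ exists and $k<N$.

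For commuting constraints one can always take
\begin{equation}
K=e^k\ .
\label{K}
\end{equation}
To see this, recombine the constraints linearly so that $\tr\{C_iC_j\}=\delta_{ij}$. The vectors $\bm c_n:=\langle n|\bm C|n\rangle\in\RR^k$ then satisfy
\begin{equation}
\sum_n\bm c_n=0\ ,\qquad\sum_n\bm c_n\bm c_n^{T}=1\ .
\label{iso}
\end{equation}
We have $\bm Q(z)=\sum_n\bm c_nY_n$ with independent unit exponential variables $Y_n=|z_n|^2$. The density $g$ of this sum is log-concave, with zero mean and unit covariance. By (\ref{iso}) its support is all of $\RR^k$, so $g$ is positive and continuous. Next, for $s\geq0$,
\begin{equation}
\EE\,e^{-s|x_n+z_n|^2}=\frac1{1+s}\,\exp\Big(-\frac{s|x_n|^2}{1+s}\Big)\ .
\end{equation}
The second factor is the Laplace transform of a compound Poisson variable. Thus $\bm Q(x+z)$ has the law of $\bm Q(z)$ plus an independent random vector, and $h(x)\leq\max g$. By Fradelizi's inequality \cite{fra97}, the maximum of a log-concave density on $\RR^k$ is at most $e^k$ times its value at the mean. Since $g(0)=h(0)$, this proves (\ref{K}).

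\subsection{Proof of typicality}
\label{s33}

We turn couplings into tail bounds by Marton's argument \cite{mar86}. Suppose that a real function $F(\phi)$ obeys $|\EE F|\leq b(\lambda)$, with $b$ increasing, under every coupling provided by Lemma~\ref{l1}. Then neither $\{F>b(\lambda)\}$ nor $\{F<-b(\lambda)\}$ can serve as $\ev$, so $\mu(|F|>b(\lambda))\leq2e^{-u}$. Now replace $u$ by $2u+k$. By (\ref{K}), $\lambda$ becomes $\sqrt{2u+3k}+2\sqrt k\leq\ell$, and (\ref{comp}) yields
\begin{equation}
\pr\big(|F|>b(\ell)\big)\leq2e^{-u}
\label{mar}
\end{equation}
for both $\mu$ and $\mus$.

We apply this to $F:=\langle\phi|O|\phi\rangle-\tr\{\rho O\}$. With the minimizers from (\ref{Sigma}), put
\begin{equation}
T:=\rho^{1/2}(O-\alpha-\bm\beta\cdot\bm B)\rho^{1/2}\ .
\label{T}
\end{equation}
Then $\tr\{T^2\}=\Sigma(O)^2$, and $F=\langle v|T|v\rangle-\tr\,T$ on $M_{\bm a}$. For $\eta:=v-z$ we have
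\begin{equation}
\langle v|T|v\rangle=\langle z|T|z\rangle+2\re\langle z|T|\eta\rangle+\langle\eta|T|\eta\rangle\ .
\label{exp}
\end{equation}
Since $\EE\langle z|T|z\rangle=\tr\,T$ and $\EE\|Tz\|^2=\tr\{T^2\}$, it follows that $|\EE F|\leq(2\lambda+\lambda^2)\Sigma(O)$. This proves (\ref{up1}).

For (\ref{up2}), add a constant to $O$ so that $\langle1|O|1\rangle=0$. Then
\begin{equation}
\|O\|\leq\Delta_O\ ,\qquad\|O|1\rangle\|\leq\Delta_O/2\ ,
\label{shift}
\end{equation}
the last norm being a standard deviation of $O$. Define
\begin{equation}
\Pi:=1-|1\rangle\langle1|\ ,\quad\phi':=\Pi\phi\ ,\quad\zeta:=\Pi\rho^{1/2}z\ .
\label{Pi}
\end{equation}
We have $\EE\|\phi'-\zeta\|^2\leq p_2\lambda^2$, $\EE\|\zeta\|^2\leq1$, and $\EE\langle\zeta|O|\zeta\rangle=\tr\{\rho O\}$. Furthermore,
\begin{equation}
\langle\phi|O|\phi\rangle=\langle\phi'|O|\phi'\rangle+2\re\big[\phi_1^*\langle1|O|\phi'\rangle\big]\ .
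\end{equation}
The first term differs from $\langle\zeta|O|\zeta\rangle$ by at most $\Delta_O\|\phi'-\zeta\|(1+\|\zeta\|)$, whose mean is at most $2\lambda\Delta_O\sqrt{p_2}$. The mean modulus of the second term is at most
\begin{equation}
2\,\EE|\langle1|O|\zeta\rangle|+\Delta_O\,\EE\|\phi'-\zeta\|\leq(1+\lambda)\Delta_O\sqrt{p_2}\ .
\end{equation}
Hence $|\EE F|\leq(3\lambda+1)\Delta_O\sqrt{p_2}$, which completes the proof of Theorem~\ref{t1}.

The same bound controls whole trajectories. The time derivative of $\langle\phi|O_t|\phi\rangle-\tr\{\rho O_t\}$ is at most $\Delta_H\Delta_O/\hbar$ in modulus. Applying (\ref{up2}) on a time grid of spacing $\hbar\sqrt{p_2}/\Delta_H$ gives
\begin{equation}
\max_{0\leq t\leq t_0}|\langle\phi|O_t|\phi\rangle-\tr\{\rho O_t\}|\leq(3\ell+2)\Delta_O\sqrt{p_2}\ ,
\end{equation}
except with probability at most $2e^{-u}[1+t_0\Delta_H/(\hbar\sqrt{p_2})]$. At fixed accuracy, $t_0$ may thus be exponentially large in $1/p_2$.

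\subsection{Proof of necessity}
\label{s34}

The upper bound in (\ref{var1}) follows by integrating (\ref{up1}). For the lower bound we use a standard fact (Theorem 5.14 of Ref.~\cite{lov07}). A log-concave density on $\RR^d$ with zero mean and unit covariance is bounded above everywhere, and bounded below on the ball of radius $1/9$ about the origin, by positive constants depending only on $d$.

Consider $\mu$ first and put $X_n:=|v_n|^2$. Averaging over the phases gives
\begin{multline}
\var\,\langle\phi|O|\phi\rangle=\var\sum_nT_{nn}X_n\\
+\sum_{m\neq n}|T_{mn}|^2\,\EE X_mX_n\ .
\label{split}
\end{multline}
The variables $Y_n=|w_n|^2$ from (\ref{rep}) equal $RX_n/N$, and $\EE(R/N)^2\leq1$. It therefore suffices to bound the corresponding second moments of the $Y_n$ under $\nu$ from below.

The function $Ye^{-Y}$ is the density of a sum of two unit exponentials. For $m\neq n$ we thus have
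\begin{equation}
\EE_\nu Y_mY_n=\frac{\EE\,g(-\bm c_mY'-\bm c_nY'')}{g(0)}\gtrsim1\ ,
\label{off}
\end{equation}
where $Y',Y''$ are independent unit exponentials. The last step uses $|\bm c_n|\leq1$ and the event $Y'+Y''\leq1/9$.

By minimality, $T$ is Hilbert-Schmidt orthogonal to $\rho$ and to the $C_j$. It is then also orthogonal to $\rho-\bm y\cdot\bm C=1/N$. Let $m_0$ be the mean of $\sum_nT_{nn}X_n$ and put $q_n:=T_{nn}-m_0/N$. It follows that
\begin{equation}
\sum_nq_n\bm c_n=0\ ,\qquad|q|^2\geq\sum_nT_{nn}^2\ .
\end{equation}
Because $\sum_nX_n=N$, the first term in (\ref{split}) equals $\EE(q\cdot X)^2$. Let $q\neq0$. Before conditioning, $\sum_n\bm c_nY_n$ and $\sum_nq_n(Y_n-1)/|q|$ form a log-concave vector in $\RR^{k+1}$ with zero mean and unit covariance. Since $g(0)\gtrsim1$, the density of $q\cdot Y/|q|$ under $\nu$ is $\lesssim1$. Hence $\EE_\nu(q\cdot Y)^2\gtrsim|q|^2$. Together with (\ref{off}), this proves (\ref{var1}) for $\mu$.

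By (\ref{up1}), the fourth central moment of $\langle\phi|O|\phi\rangle$ is $\lesssim\Sigma(O)^4$. For any $m$, the variable $F:=\langle\phi|O|\phi\rangle-m$ therefore satisfies $\EE F^2\gtrsim\Sigma(O)^2$ and $\EE F^4\lesssim(\EE F^2)^2$. The Paley-Zygmund inequality now gives (\ref{anti}) for $\mu$. The left inequality in (\ref{comp}) carries (\ref{anti}), and with it (\ref{var1}), over to $\mus$.

It remains to maximize $\Sigma(O)$. Take $\langle1|O|1\rangle=0$, and use (\ref{shift}) and $2p_mp_n\leq p_m^2+p_n^2$ for $m,n\geq2$. Then
\begin{equation}
\Sigma(O)^2\leq\Delta_O^2\Big(\frac{p_1p_2}2+\sum_{n\geq2}p_n^2\Big)\leq\frac32\,\Delta_O^2W\ .
\end{equation}
Conversely, $O=\frac14\sum_{n<N}(|n\rangle\langle n+1|+|n+1\rangle\langle n|)$ has $\Delta_O\leq1$ and a vanishing diagonal, so that $\Sigma(O)^2=W/8$. The bounds $p_2^2\leq W\leq p_2$ are immediate. This proves Theorem~\ref{t2}.

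\section{Comparison with Ref.~\cite{mul11}}
\label{s4}

M\"uller, Gross, and Eisert considered $k=1$ and arbitrary Lipschitz functions on $M_a$. Their tail bound carries a prefactor proportional to $N^{3/2}e^{2\varepsilon\sqrt N}$, with $\varepsilon$ constrained by the spectrum. They conjectured that no Lipschitz function concentrates worse than the coordinate functions $\re\,\phi_n$. They also asked whether many-body systems, exemplified by non-interacting spins, admit concentration at a rate $N^q$ with some $q>0$ (Sec.~III of Ref.~\cite{mul11}).

Our method gives the optimal scale for every spectrum. Call $f$ phase invariant if $f(e^{i\theta}\phi)=f(\phi)$, as is true of every physical quantity. Define
\begin{align}
\bar p&:=\frac{1-p_1}{N-1}\ ,\qquad V:=\sum_{n\geq2}(p_n-\bar p)^2\ ,\\
\tau&:=p_2+\min\{p_1,\,V/p_1\}\ .
\label{tau}
\end{align}

\begin{theorem}
\label{t3}
Let $k=1$, let $\phi$ be distributed according to $\mu$ or $\mus$, and let $f:M_a\to\RR$ be $1$-Lipschitz in the Hilbert space norm. There is a number $m_f$ such that, for all $u\geq0$,
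\begin{equation}
\pr\big(|f-m_f|>(\sqrt{2u}+4)\sqrt{p_1}\big)\leq2e^{-u}\ .
\label{levy}
\end{equation}
If $f$ is phase invariant, the statement also holds with $6\sqrt\tau$ in place of $\sqrt{p_1}$. Both scales are optimal for every $A$ and $a$: the supremum of $\var f$ is $\asymp\var\,\re\,\phi_1\asymp p_1$ over all such $f$, and $\asymp\tau$ over the phase invariant ones.
\end{theorem}

The proof is given in Appendix~\ref{appC}. The theorem confirms the conjecture up to absolute constants. Since $V\leq p_2$, we have $p_2\leq\tau\leq p_2+\sqrt{p_2}$. Thus (\ref{crit}) is also necessary and sufficient for the concentration of all phase invariant Lipschitz functions.

For non-interacting spins we show below that $p_1$ stays of order one, while $p_2\leq(\log_2N)/N$. The question of Ref.~\cite{mul11} therefore has a negative answer as posed, for every $q>0$. The obstruction is entirely due to the global phase. Phase invariant functions concentrate at the rate $1/\tau\geq p_1/(2p_2)$, which is at least of order $N/\ln N$.

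\section{Exploring the condition for typicality}
\label{s5}

\subsection{A spectral criterion}

Let $k=1$. Denote the eigenvalues of $A$ by $a_1\geq\dots\geq a_N$ and their mean by $\amic$. With $\epsilon_n:=a_1-a_n$ and the convention $0/0:=1$, define
\begin{equation}
D_+:=1+\sum_{n=2}^N\frac{\epsilon_2}{\epsilon_n}\ .
\label{D}
\end{equation}
If $a_1$ is degenerate, $D_+$ is its multiplicity. Let $D_-$ be the same quantity for $-A$.

\begin{theorem}
\label{t4}
For every spectrum,
\begin{equation}
\frac1{2D_+}\leq\sup_{\amic\leq a<a_1}p_2\leq\frac1{D_+}\ ,
\label{sup}
\end{equation}
and likewise with $D_-$ for $a_N<a\leq\amic$. Hence dynamical typicality holds uniformly in $a$ if and only if $D_+\gg1$ and $D_-\gg1$.
\end{theorem}

For $a=\amic$ we have $p_2=1/N\leq1/D_+$. For $a>\amic$, the coefficient $y$ in (\ref{rho1}) is positive, so $p_n\propto1/(s+\epsilon_n)$ with some $s>0$. Conversely, every $s>0$ belongs to some $a>\amic$, by the characterization of $\rho$ above (\ref{rho}). Thus
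\begin{equation}
\frac1{p_2}=\sum_{n=1}^N\frac{s+\epsilon_2}{s+\epsilon_n}\ .
\end{equation}
Each term is at least as large as the corresponding term in (\ref{D}). If $\epsilon_2>0$, each term is at most twice as large at $s=\epsilon_2$. If $\epsilon_2=0$, the sum tends to $D_+$ as $s\to0$. This proves (\ref{sup}).

\subsection{Examples}

From (\ref{D}) we obtain
\begin{equation}
D_+\geq N\,(a_1-a_2)/\Delta_A\ .
\label{gap}
\end{equation}
Gaps much larger than $\Delta_A/N$ at both spectral edges thus guarantee typicality for all $a$. In a many-body system these gaps may even be exponentially small in the system size.

We now revisit the three types of spectra for which Ref.~\cite{rei18} found a breakdown of its criterion.

(i) For equally spaced eigenvalues, $D_\pm>\ln N$. Typicality holds up to the very ends of the spectrum.

(ii) If the $a_n$ are the quantiles of a semicircle law, the edge gaps are of order $N^{-2/3}\Delta_A$. Hence $D_\pm\gtrsim N^{1/3}$, and no interval of $a$-values is excluded.

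(iii) For $M$ spins and $A=M^{-1}\sum_m\sigma^z_m$, we have $N=2^M$ and $D_\pm\geq N/M$. For every $a$, $H$, and $t$,
\begin{equation}
\var\,\langle\phi|O_t|\phi\rangle\lesssim\Delta_O^2\,M\,2^{-M}\ .
\end{equation}
Yet $p_1$ is not small. Let $0<a<1$. By Hoeffding's inequality, at most $2Ne^{-M\epsilon^2/2}$ eigenvalues have $|a_n|>\epsilon$. Therefore
\begin{equation}
|a-p_1|=\Big|\sum_{n\geq2}p_na_n\Big|\leq\epsilon+2Me^{-M\epsilon^2/2}
\end{equation}
for every $\epsilon>0$, and $p_1\to a$ as $M\to\infty$.

Typicality does fail for some $a$ when an extreme eigenvalue has a small multiplicity larger than one. The exchange energy of an Ising chain, whose two fully aligned states are degenerate, is an example.

\section{Further results and comparison with Ref.~\cite{rei18}}
\label{s6}

\subsection{Inequivalence of the two ensembles}

The auxiliary ensemble of Ref.~\cite{rei18} consists of the vectors $\rho^{1/2}z/\|\rho^{1/2}z\|$. For $p_1\ll1$ its expectation values concentrate about $\tr\{\rho O\}$. By Theorem~\ref{t1}, it then agrees with the exact ensemble, so the stronger condition $p_1\ll N^{-2/3}$ is not needed.

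For $p_2\ll1$ and a fixed $p_1\in(0,1)$, the two ensembles differ. In the auxiliary one, the weight of $|1\rangle$ is close to $p_1|z_1|^2/(p_1|z_1|^2+1-p_1)$ and has fluctuations of order one. In the exact one, it is pinned to $p_1$ by (\ref{up2}). The breakdown described in Ref.~\cite{rei18} for a single condensate is thus a property of the auxiliary ensemble alone. It resembles the spurious condensate fluctuations of the grand canonical ideal Bose gas.

\subsection{Many commuting constraints}

The bound (\ref{up2}) gives typicality for any number $k\ll1/p_2$ of commuting constraints. In general, $\rho$ ceases to describe the ensemble beyond that range. For instance, the constraints $|\phi_1|^2=\dots=|\phi_{k+1}|^2$ lead to $\rho=1/N$. The polytope is a simplex with $N-k$ vertices. The mean total weight of the first $k+1$ levels under $\mu$ is therefore $1/(N-k)$, whereas $\rho$ predicts $(k+1)/N$.

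\subsection{Non-commuting constraints}

Without commutativity, $\rho$ is still given by (\ref{rho}), and $|n\rangle$ denotes its eigenvectors. However, its spectrum no longer decides the matter. Take for $A_1,A_2,A_3$ the Pauli matrices on the span of the first two vectors of an orthonormal basis, and let $A_4$ be diagonal with entries $\frac12,\frac12,0,0,-\frac1{N-4},\dots,-\frac1{N-4}$. For $\bm a=0$ we have $\rho=1/N$. The first three constraints force $\phi_1=\phi_2=0$, and the fourth then forces $\phi_n=0$ for $n\geq5$. So $M_{\bm a}$ is the unit sphere of a two-dimensional space, and there is no typicality.

A rank condition excludes this mechanism while still admitting a condensate. With $\Pi$ from (\ref{Pi}), define $C_j':=\Pi C_j\Pi$ and the Gram matrices $G_{ij}:=\tr\{C_iC_j\}$ and $G'_{ij}:=\tr\{C'_iC'_j\}$.

\begin{theorem}
\label{t5}
Let the $A_j$ be arbitrary, and suppose that for all $\bm\xi\in\RR^k\setminus\{0\}$
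\begin{equation}
\tr\{(\bm\xi\cdot\bm C')^2\}>50k^3\,\|\bm\xi\cdot\bm C'\|^2\ .
\label{rank}
\end{equation}
Then $\mu$ is well defined, and Theorem~\ref{t1} holds for $\mu$ with $\ell$ replaced by $\lambda$ from (\ref{coup}), where
\begin{equation}
K=12\sqrt{\det G/\det G'}\ .
\label{K2}
\end{equation}
\end{theorem}

The proof is given in Appendix~\ref{appD}. To obtain a simple test for (\ref{rank}), write $B=\bm\xi\cdot\bm B$ and let $\Lambda$ be the maximum of $N\|B\|^2/\tr\{B^2\}$ over $\bm\xi\neq0$. Let $\kappa$ be the gap between the two largest eigenvalues of $\bm y\cdot\bm A$ divided by its spectral range, with $\kappa:=1$ if $\bm y=0$. Eq.~(\ref{rho}) implies $p_N\geq\kappa p_2$. Furthermore,
\begin{align}
\|\bm\xi\cdot\bm C'\|&\leq p_2\|B\|\ ,\qquad\tr\{(\bm\xi\cdot\bm C)^2\}\leq\|B\|^2\ ,\nonumber\\
\tr\{(\bm\xi\cdot\bm C')^2\}&\geq p_N^2\big(\tr\{B^2\}-2\|B\|^2\big)\ .
\end{align}
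Hence the inequality
\begin{equation}
\kappa^2(N/\Lambda-2)>50k^3
\end{equation}
implies (\ref{rank}), as well as $p_2\leq1/(\kappa N)$ and $K\leq12\,p_2^{-k}$.

As an example, preset all three components of the magnetization $M^{-1}\sum_m\bm\sigma_m$, with $|\bm a|<1$. Then $\kappa\geq1/M$ and $\Lambda\leq4M$. For large $M$, the deviation of $\langle\phi|O_t|\phi\rangle$ from $\tr\{\rho O_t\}$ is thus $\lesssim\Delta_O\sqrt{M(M+u)}\,2^{-M/2}$ with probability at least $1-2e^{-u}$.

\section{Summary}
\label{s7}

For uniformly distributed pure states with a preset expectation value, dynamical typicality holds if and only if the second largest eigenvalue of $\rho$ is small. One macroscopically occupied level does no harm, since its weight is fixed by the constraints and its phase is unobservable. Two such levels destroy typicality through their random relative phase. The variance of every observable and the concentration scale of Lipschitz functions have been determined up to absolute constants, with no assumption on the spectrum. The quantities $D_\pm$ decide whether typicality holds for all preset values. The same condition $p_2\ll1$ applies to any fixed number of commuting constraints. For non-commuting constraints we have given a sufficient condition, and a full characterization remains open.

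\appendix

\section{}
\label{appA}

This appendix proves Lemma~\ref{l1}. We use F\"ollmer's drift \cite{foe85}, as in Lehec's proof of Talagrand's transport inequality \cite{leh13}. That proof needs a finite relative entropy, whereas the relative entropy of $\nu$ is infinite. We show that it diverges only logarithmically along the interpolation, and we absorb the divergence in a weight.

Let $\nu'$ be the law of $w$ in (\ref{rep}), conditioned on $\phi\in\ev$. Then $\nu'\leq e^u\nu$. Consider Brownian motion in $\hr\simeq\RR^{2N}$ with transition density $\gamma_s(x):=(\pi s)^{-N}e^{-\|x\|^2/s}$. Let $w_s$, $0\leq s\leq1$, be the Brownian bridge from $0$ to an endpoint $w$ with law $\nu'$. Up to any time $s<1$, the law of this process has the density $m_s(w_s)$ relative to that of Brownian motion, where
\begin{equation}
m_s(x):=\int\frac{\gamma_{1-s}(w-x)}{\gamma_1(w)}\,\nu'(dw)\ .
\end{equation}
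Since $\bm Q$ is homogeneous of degree two, (\ref{nu}) gives
\begin{align}
m_s(x)&\leq\frac{e^u}{h(0)}\,\EE\,\delta\big(\bm Q(x+\sqrt{1-s}\,z)\big)\nonumber\\
&=\frac{e^u\,h(x/\sqrt{1-s})}{(1-s)^k\,h(0)}\leq\frac{e^uK}{(1-s)^k}\ .
\label{a1}
\end{align}

Put $d_s:=\frac12\nabla\ln m_s(w_s)$. By Girsanov's theorem, $z_s:=w_s-\int_0^sd_r\,dr$ is a Brownian motion, and the energy of the drift equals the relative entropy \cite{foe85,leh13}:
\begin{equation}
I(s):=\EE\int_0^s\|d_r\|^2dr=\EE\ln m_s(w_s)\ .
\end{equation}
With $L:=u+\ln K$, (\ref{a1}) yields $I(s)\leq L-k\ln(1-s)$.

The vector $z:=\lim_{s\to1}z_s$ is standard Gaussian, and $w-z=\int_0^1d_s\,ds$. For $0<\theta<1$, the Cauchy-Schwarz inequality and Fubini's theorem give
\begin{align}
\EE\|w-z\|^2&\leq\frac1{1-\theta}\int_0^1(1-s)^\theta\,\EE\|d_s\|^2ds\nonumber\\
&=\frac1{1-\theta}\int_0^1\theta(1-s)^{\theta-1}I(s)\,ds\nonumber\\
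&\leq\frac{L+k/\theta}{1-\theta}=\frac{L+k}{1-\theta}+\frac k\theta\ .
\end{align}
The minimum over $\theta$ is $(\sqrt{L+k}+\sqrt k)^2$. Finally, $R$ is independent of $\ev$, so
\begin{equation}
\EE\|v-w\|^2=\EE(\sqrt N-\sqrt R)^2\leq\frac{N-k+k^2}{N}\leq k\ .
\end{equation}
The triangle inequality now gives (\ref{coup}).

\section{}
\label{appB}

This appendix proves (\ref{comp}). All averages refer to $\mu$. By the coarea formula, $d\mus=(J/\EE J)\,d\mu$, where
\begin{equation}
J^2:=\det\Big(\sum_n|\phi_n|^2\,\bm b_n\bm b_n^T\Big)\ ,\quad\bm b_n:=\langle n|\bm B|n\rangle\ .
\end{equation}
The zeros of $J$ lie over the boundary of the polytope, which is negligible for both measures. By Minkowski's determinant inequality, $\Phi:=J^{2/k}$ is concave on the polytope. Let $d=N-k-1$ be its dimension. The case $d=0$ is trivial.

Berwald's inequality \cite{ber47} states that $[\binom{d+q}{d}\EE\Phi^q]^{1/q}$ is non-increasing in $q>0$, for any non-negative concave function $\Phi$ under the uniform measure on a $d$-dimensional convex body. Comparing $q=k$ with $q=k/2$ gives
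\begin{equation}
\frac{\EE J^2}{(\EE J)^2}\leq\prod_{i=1}^d\frac{(1+\frac k{2i})^2}{1+\frac ki}\leq\frac{\Gamma(k+1)}{\Gamma(\frac k2+1)^2}\leq2^k\ .
\label{b1}
\end{equation}
The middle step extends the product, whose factors exceed one, to $d=\infty$. The Cauchy-Schwarz inequality now yields the right inequality in (\ref{comp}).

For the left one, put $s_0:=(\EE J/2)^{2/k}$. By (\ref{b1}) and the Paley-Zygmund inequality, $\mu(\Phi\geq s_0)\geq2^{-k-2}$. By the Brunn-Minkowski inequality, $s\mapsto\mu(\Phi\geq s)$ is log-concave, and it equals one at $s=0$. For $0<\epsilon\leq1$ it follows that
\begin{equation}
\mu(\Phi<\epsilon s_0)\leq1-2^{-(k+2)\epsilon}\leq(k+2)\epsilon\ .
\end{equation}
Choose $\epsilon=\mu(\ev)/(2k+4)$. Then $J/\EE J\geq\epsilon^{k/2}/2$ on at least half of $\ev$, so $\mus(\ev)\geq\epsilon^{k/2}\mu(\ev)/4$.

\section{}
\label{appC}

This appendix proves Theorem~\ref{t3}.

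\subsection*{C1. Upper bounds}

Extend $f$ to a $1$-Lipschitz function on $\hr$. We use the couplings of Lemma~\ref{l1} with $k=1$ and $K=e$, so that $\lambda>3$. For $m_f:=\EE f(\rho^{1/2}z)$ we have $|\EE f(\phi)-m_f|\leq\lambda\sqrt{p_1}$, and (\ref{mar}) gives (\ref{levy}).

Let $f$ be phase invariant on $M_a$. Since the phases of the $\phi_n$ are independent and uniform, $f(\phi)$ has the same law as $f(|\phi_1|\,|1\rangle+\phi')$ under both measures. Put $m_f:=\EE f(\sqrt{p_1}\,|1\rangle+\zeta)$, with $\phi'$ and $\zeta$ from (\ref{Pi}). Under each coupling, the mean of $f(|\phi_1|\,|1\rangle+\phi')-m_f$ is bounded in modulus by
\begin{equation}
b:=\EE\big||\phi_1|-\sqrt{p_1}\big|+\lambda\sqrt{p_2}\ .
\end{equation}
By (\ref{mar}), it suffices to show that $b\leq6\lambda\sqrt\tau$.

Since $\EE||z_1|-1|\leq1$, we have $b\leq(\lambda+1)\sqrt{p_1}+\lambda\sqrt{p_2}$. This settles the cases $p_1\leq2p_2$ and $p_1\leq V/p_1$.

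In the remaining case, let $S:=\sum_{n\geq2}(p_n-\bar p)|n\rangle\langle n|$. Then $\tr\,S=0$, $\tr\{S^2\}=V$, $\|S\|\leq p_2$, and
\begin{equation}
\rho=\bar p+(p_1-\bar p)|1\rangle\langle1|+S\ .
\label{c1}
\end{equation}
From $\langle v|\rho|v\rangle=1$, $\|v\|^2=N$, and $1-N\bar p=p_1-\bar p$ we obtain the identity
\begin{equation}
(p_1-\bar p)(|v_1|^2-1)=-\langle v|S|v\rangle\ .
\end{equation}
Now $p_1-\bar p\geq p_1/2$. Expanding as in (\ref{exp}) gives $||\phi_1|^2-p_1|\leq F_1+F_2$, where
\begin{equation}
F_1:=2|\langle z|S|z\rangle|+4\|Sz\|\,\|\eta\|\ ,\quad F_2:=2p_2\|\eta\|^2\ .
\end{equation}
Their means are at most $(2+4\lambda)\sqrt V$ and $2p_2\lambda^2$. The function $\omega(x):=\min\{x/\sqrt{p_1},\sqrt x\}$ is increasing and subadditive, so
\begin{equation}
\big||\phi_1|-\sqrt{p_1}\big|\leq\omega\big(\big||\phi_1|^2-p_1\big|\big)\leq\frac{F_1}{\sqrt{p_1}}+\sqrt{F_2}\ .
\end{equation}
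Hence $b\leq\lambda[\frac{14}3\sqrt{V/p_1}+(1+\sqrt2)\sqrt{p_2}]\leq6\lambda\sqrt\tau$. The upper bounds on the variances follow by integrating the tails.

\subsection*{C2. Lower bounds}

By (\ref{up1}) with $O=|n\rangle\langle n|$, we have $\EE|v_n|^2\lesssim1$. Apply (\ref{anti}) to $O=|1\rangle\langle2|+|2\rangle\langle1|$ and $m=0$, and combine it with Markov's inequality. This yields an event of probability $\gtrsim1$ on which $|\re(v_1^*v_2)|\gtrsim1$ and $|v_1|,|v_2|\lesssim1$. On this event $|v_1|\gtrsim1$, so $\var\,\re\,\phi_1=\frac12p_1\EE|v_1|^2\gtrsim p_1$.

Next consider
\begin{equation}
f(\phi):=\frac{\re(\phi_1^*\phi_2)}{\sqrt{|\phi_1|^2+|\phi_2|^2}}\ ,
\end{equation}
with $f:=0$ where the denominator vanishes. This function is phase invariant and has zero mean. Its squared gradient is $1-3f^2/(|\phi_1|^2+|\phi_2|^2)$, so it is $1$-Lipschitz. On the above event $|f|\gtrsim\sqrt{p_2}$, and hence $\var f\gtrsim p_2$.

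Finally consider $f(\phi):=|\phi_1|$. We may assume $V>0$, so that $y\neq0$. Then $\rho$ and $C_1$ span the same space as $1$ and $\rho$. Orthogonal projection, using (\ref{c1}), gives for $O=|1\rangle\langle1|$
\begin{equation}
\Sigma(O)^2=\frac{p_1^2\,(1-\frac1N)\,V}{(1-\frac1N)(p_1-\bar p)^2+V}\geq\frac{\min\{p_1^2,V\}}4\ .
\end{equation}
Apply (\ref{anti}) with $m=(\EE f)^2$, and again Markov's inequality. With probability $\gtrsim1$, both $|f^2-(\EE f)^2|\gtrsim\Sigma(O)$ and $f+\EE f\lesssim\sqrt{p_1}$ hold. Therefore $\var f\gtrsim\min\{p_1,V/p_1\}$. One of the last two functions thus has variance $\gtrsim\tau$.

\section{}
\label{appD}

This appendix proves Theorem~\ref{t5}. Fourier estimates for traceless quadratic forms of small operator norm were used in Ref.~\cite{bar21} to prove the existence of solutions. Here we need bounds that are uniform in an added linear term, in order to handle both the shift in (\ref{h}) and the condensate.

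\subsection*{D1. A local limit estimate}

Put $r:=50k^3$ and $z':=\Pi z$. For arbitrary vectors $b_j\in\Pi\hr$, define
\begin{equation}
Z_j:=\langle z'|C_j'|z'\rangle-\tr\,C_j'+2\re\langle b_j|z'\rangle\ .
\label{d1}
\end{equation}
The covariance matrix $S_{ij}=G'_{ij}+2\re\langle b_i|b_j\rangle$ satisfies $S\geq G'>0$ by (\ref{rank}). We claim that $\bm Z$ has a continuous density $g_Z$ with
\begin{equation}
\Big|(2\pi)^{k/2}\sqrt{\det S}\;g_Z(\bm x)-e^{-\bm x^TS^{-1}\bm x/2}\Big|\leq\frac15\ .
\label{d2}
\end{equation}

Fix $\bm\xi\neq0$. Let $e_n$ be the eigenvalues of $\bm\xi\cdot\bm C'$ on $\Pi\hr$, and let $\beta_n$ be the components of $\sum_j\xi_jb_j$ in its eigenbasis. Put $l^2:=\sum_ne_n^2$ and $s^2:=\bm\xi^TS\bm\xi=l^2+2|\beta|^2$. The characteristic function $\chi:=\EE e^{i\bm\xi\cdot\bm Z}$ is given by
\begin{equation}
\ln\chi=-\sum_n\Big[ie_n+\ln(1-ie_n)+\frac{|\beta_n|^2}{1-ie_n}\Big]\ .
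\end{equation}
By (\ref{rank}), $e_n^2\leq l^2/r$. Using the concavity of the logarithm twice, we find
\begin{align}
-\ln|\chi|&\geq\frac r2\ln\Big(1+\frac{l^2}r\Big)+\frac{|\beta|^2}{1+l^2/r}\nonumber\\
&\geq\frac r2\ln\Big(1+\frac{s^2}r\Big)\ .
\end{align}
Moreover,
\begin{equation}
\Big|\ln\chi+\frac{s^2}2\Big|\leq\sum_n\Big(\frac{|e_n|^3}3+|e_n||\beta_n|^2\Big)\leq\frac{s^3}{2\sqrt r}\ .
\end{equation}
Since also $e^{-s^2/2}\leq(1+s^2/r)^{-r/2}$, it follows that
\begin{equation}
|\chi-e^{-s^2/2}|\leq\frac{s^3}{2\sqrt r}\Big(1+\frac{s^2}r\Big)^{-r/2}\ .
\end{equation}

The last factor equals $\EE e^{-Us^2/2}$, where $rU$ is chi-squared with $r$ degrees of freedom. By Fourier inversion, the left side of (\ref{d2}) is at most $m_3\,\EE U^{-(k+3)/2}/(2\sqrt r)$. Here $m_3\leq(3k^2)^{3/4}$ is the third moment of the length of a standard normal vector in $\RR^k$. We have $(k+3)/2\leq2k$ and
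\begin{equation}
\EE U^{-2k}=\prod_{j=1}^{2k}\frac1{1-2j/r}\leq\frac1{1-8k^2/r}\leq\frac{25}{21}\ .
\end{equation}
By Jensen's inequality, $\EE U^{-(k+3)/2}\leq25/21$ as well. Since $3^{3/4}\cdot\frac{25}{21}/(2\sqrt{50})<\frac15$, (\ref{d2}) follows.

\subsection*{D2. The constant $K$}

For fixed $x$ and $z_1$, the vector $\bm Q(x+z)$ is a constant plus a vector of the form (\ref{d1}). Averaging over $z_1$ shows that it has a bounded continuous density, and that
\begin{equation}
h(x)\leq\tfrac65\,(2\pi)^{-k/2}(\det G')^{-1/2}\ .
\label{d3}
\end{equation}

For $x=0$ and fixed $z_1$, put $Y:=|z_1|^2$. Then $\bm Q(z)=(Y-1)\bm c+\bm Z$, where $\bm c:=\langle1|\bm C|1\rangle=-\tr\,\bm C'$ and $b_j=z_1\Pi C_j|1\rangle$. The covariance $S_Y$ of $\bm Z$ obeys
\begin{equation}
S_Y=G'+Y(S_1-G')\ ,\qquad G=S_1+\bm c\bm c^T\ .
\end{equation}
With $\omega^2:=1+\bm c^TS_1^{-1}\bm c$ we thus have $\det G=\omega^2\det S_1$. Restrict $Y$ to the interval $[1-\frac1{2\omega},1]$, which has probability at least $1/(2e\omega)$. There, $S_1/2\leq S_Y\leq S_1$, and the Gaussian term in (\ref{d2}) at $\bm x=(1-Y)\bm c$ is at least $e^{-1/4}$. Consequently,
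\begin{equation}
h(0)\geq\frac{e^{-1/4}-\frac15}{2e}\,\frac{(2\pi)^{-k/2}}{\sqrt{\det G}}\geq\frac{(2\pi)^{-k/2}}{10\sqrt{\det G}}\ .
\end{equation}
Together with (\ref{d3}), this gives (\ref{K2}).

It remains to check that the conditioned measures exist. Condition $z$ on $\bm Q(z)$ lying in a cube that shrinks to the origin. By the continuity just established, the conditional mean of $e^{2\re\langle x|z\rangle}$ tends to $e^{\|x\|^2}h(x)/h(0)$ for every $x$. Hence the conditioned laws converge weakly, which defines $\nu$. Restricting to thin spherical shells, and using homogeneity and monotonicity in the size of the cube, gives the limit (\ref{mu}) and the representation (\ref{rep}). The requirement $k<N$ is implied by (\ref{rank}).

Lemma~\ref{l1} now applies. The bounds on $|\EE F|$ in Sec.~\ref{s33} did not use commutativity, so Marton's argument completes the proof.

\end{document}
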